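\documentclass[twocolumn,showpacs,amsmath,amssymb,prl]{revtex4}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Internal state and attainable elastic moduli of frictional bead packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the density, coordination number and fabric of a bead packing are independent variables, and that elastic moduli might reveal the last two. We treat both questions exactly, for identical Hertz--Mindlin spheres under low pressure. For every positive friction coefficient, stable packings are dense in an open set of the seven variables that make up density, coordination number and fabric. For a class of contact networks that contains these packings, we then find all the elastic tensors that can be obtained at fixed geometry and stress by changing the contact forces alone. Up to closure, they are all the positive tensors below a known upper envelope. Within this class, moduli bound the contact density from below but determine neither coordination number nor fabric. In particular, ordinary beads under isotropic pressure can have any Poisson ratio between $-1$ and $1/2$.
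\end{abstract}

\pacs{45.70.-n, 45.70.Cc, 81.40.Jj}
\maketitle

The internal state of a granular solid is commonly described by its solid fraction $\Phi$, its coordination number $z$, and its fabric tensor $F$, the average of $n\otimes n$ over contact normals. Only the first is easily measured. Roux~\cite{R04} simulated several assembling procedures near random close packing, observed that the three quantities vary independently, and proposed elastic moduli as a probe of $z$ and $F$. Later simulations and experiments confirmed that moduli correlate with coordination~\cite{AR07,MLJWM08} and respond to fabric and stress anisotropy~\cite{PR08,KJ10}. These findings concern particular procedures. The exact results are bounds of the Voigt and Reuss types~\cite{AR07}, which do not say which tensors occur. Unusual moduli have been obtained by pruning spring networks~\cite{GLN15}, by enclosing grains in small cells~\cite{X26}, or by making contacts stiffer in shear than in compression~\cite{BR88}, all of which change the material. Ordinary frictional beads have a freedom of their own: one contact network can carry a given stress in many ways~\cite{SVHS04}, and the stiffness of a Hertzian contact depends on its force.

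This Letter has two purposes. One is to prove the independence of $\Phi$, $z$ and all five components of $F$. The other is to extend that independence to the 21 elastic moduli, by determining exactly which tensors a given network can have. We state both results and their consequences, then prove them. No simulation is used.

Some definitions come first. The spheres have unit diameter and fill a periodic cell of volume $V$. A contact $c$ joins sphere $i$ to sphere $j$, with branch vector $r_c$ and unit normal $n_c$. Periodic displacements and rotations $U=(u_i,\omega_i)$, with a symmetric strain $\eps$ of the cell, give relative displacements
\begin{equation}
d_c=u_j-u_i-\tfrac12(\omega_i+\omega_j)\times r_c+\eps r_c\equiv(\G U)_c+\eps r_c .
\end{equation}
A \emph{load} is a set of contact forces $f_c$ that balances forces and moments on every sphere, $\G^Tf=0$. Its stress is the symmetric tensor $\Sigma(f)=V^{-1}\sum_cf_c\otimes r_c$. The load is \emph{admissible} if its normal and tangential parts obey $|f_T|\le\mu f_N$ at each contact, and \emph{strictly admissible} if all these inequalities are strict.

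The contact law is that of Refs.~\cite{R04,AR07}. For beads of Young modulus $E$ and Poisson ratio $\nu$, put $\tilde E=E/(1-\nu^2)$ and $\alpha=(2-2\nu)/(2-\nu)$. Forces and stresses are measured in units of a pressure $P$, and moduli in units of $\frac12(3\tilde E^2P)^{1/3}$. The normal deflection is then $(3Pf_N/\tilde E)^{2/3}$, and the contact stiffness is $K_c=f_N^{1/3}[\alpha I+(1-\alpha)n_c\otimes n_c]$. The elastic tensor is defined by
\begin{equation}\label{primal}
\eps:C[f]:\eps=\min_U\frac1V\sum_cd_c\cdot K_cd_c .
\end{equation}
When all $f_N$ are positive, this is also the maximum of
\begin{equation}\label{dual}
2\Sigma(t):\eps-\frac1V\sum_ct_c\cdot K_c^{-1}t_c
\end{equation}
over loads $t$. Elastic tensors are ordered as quadratic forms on strains.

A \emph{state} is a configuration of elastic beads with a strictly admissible load whose normal forces agree with the deflections. It is \emph{stable} if $d=0$ only for translations with $\eps=0$, so that the stiffness matrix is otherwise positive definite. As in~\cite{AR07} we omit the geometric stiffness, whose relative size in a given cell vanishes with $P$.

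Finally, a \emph{skeleton} consists of a periodic packing of rigid spheres, a choice of contacts among its touching pairs, and a stress $\sigma$. Touching pairs that are not chosen will be slightly opened. We consider three conditions on one cell.

(H1) The relative displacements vanish at all contacts only if $\eps=0$ and $U$ is a translation.

(H2) The numbers $n_c\cdot d_c$, over all touching pairs, can be given arbitrary values by choosing $U$ and $\eps$. For at least one wave vector $k$, the same is true of their amplitudes in a Bloch wave with $\eps=0$.

(H3) The stress $\sigma$ is carried by a strictly admissible load. It is also a finite sum $\sum_m\Sigma(\psi_m)$, where each $\psi_m$ is admissible and $\det\Sigma(\psi_m)=0$.

Condition (H1) is rigidity with friction, and (H2) is the independence of normal constraints expected of generic rigid grains~\cite{R00}. Condition (H3) says that the stress can be split into parts that are each unconfined in some direction, such as those carried by rows or sheets of beads.

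\emph{Theorem 1. Let a skeleton satisfy (H1)--(H3), and let $f^0$ be a strictly admissible load of stress $\sigma$. Let $0<C^*<C[f^0]$ and $\delta>0$. There is a supercell in which, for every small enough $P$, some stable state has exactly the contacts of the skeleton, the stress $\sigma$ and the elastic tensor $C^*$. Its branch vectors tend to those of the skeleton as $P\to0$, and the average of $|f_c-f^0_c|$ over contacts is below $\delta$.}

\emph{Conversely, consider states with these contacts and this stress, in arbitrary supercells, whose branch vectors tend uniformly to those of the skeleton. Every limit $C$ of their elastic tensors satisfies}
\begin{equation}\label{set}
0\le C\le C[f]
\end{equation}
\emph{for some admissible one-cell load $f$ of stress $\sigma$.}

The set of limits is thus exactly the set (\ref{set}). Indeed, for $0<s<1$ the load $(1-s)f+sf^0$ is strictly admissible, and its tensor is at least $(1-s)^{1/3}C[f]$.

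\emph{Theorem 2. Let $\mu>0$. Let unit vectors $e_1,e_2,e_3$ generate a lattice whose nonzero vectors other than $\pm e_k$ are longer than $1$. Let $\theta_k\le1$, and $\theta_j+\theta_k\ge3/2$ for $j\ne k$. There are skeletons satisfying (H1)--(H3), with $\sigma=\sum_ke_k\otimes e_k$ and $\Phi=\pi/(6|\det(e_1,e_2,e_3)|)$, whose coordination number and fabric are arbitrarily close to}
\begin{equation}
z=2\sum_k\theta_k,\qquad F=\frac2z\sum_k\theta_k\,e_k\otimes e_k .
\end{equation}

Rhombohedral bases, with $e_j\cdot e_k=\kappa\in[0,1/2)$, give every density in $[\pi/6,\pi/\sqrt{18})$, each with every $z$ in $[4.5,6]$. The values of $(\Phi,z,F)$ contain an open set in seven dimensions. To see this, write $zF/2=YY^T$, where $Y$ has columns $\sqrt{\theta_k}\,e_k$. The map $Y\mapsto YY^T$ is a submersion. Multiplying $Y$ on the right by a rotation of the $(j,k)$ plane preserves $z$ and $F$. It changes $\Phi=\frac\pi6\sqrt{\theta_1\theta_2\theta_3}/|\det Y|$ at first order whenever $\theta_j\ne\theta_k$ and $e_j\cdot e_k\ne0$.

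By Theorem 1, any finite collection of these skeletons has an open set of elastic tensors in common. For orthonormal bases, which may be rotated at will, the stress is isotropic and $\Phi=\pi/6$. At equal density, stress and moduli, $z$ can therefore be anywhere in $(4.5,6)$ and $F$ anywhere in a neighborhood of $I/3$, to arbitrary accuracy.

This ambiguity is not confined to very small moduli. For the complete cubic lattice, (\ref{primal}) gives $\sum_k\eps_{kk}^2+\alpha\sum_{j\ne k}\eps_{jk}^2$. Every isotropic tensor with bulk modulus $0<B<1/3$ and shear modulus $0<G<\alpha/2$ is attained, and hence every Poisson ratio in $(-1,1/2)$. Now the vibrated samples of~\cite{R04} have $\Phi=0.635$ and $4.56$ contacts per active grain, with $13.3\%$ of rattlers, so that $z\Phi\simeq2.51$. In our units the Voigt bounds~\cite{AR07} are $B\le B^e=\frac13(z\Phi/\pi)^{2/3}$ and $G\le(6+9\alpha)B^e/10$. For $\nu=0.3$ they give $B<0.29$ and $G<0.39$, whereas $\alpha/2>0.41$. The reduced isotropic moduli of those samples are therefore also those of a packing with $z=6$ and $\Phi\simeq0.52$.

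We turn to the proof of Theorem 1. The idea is to gather the load onto a few contacts within a small region. Because $f_N^{1/3}$ is concave, that region still transmits the stress but responds elastically like a void. We then give this apparent void a suitable shape.

We begin with long waves. Let $\G(k)$ act on Bloch amplitudes, with phases taken at sphere centers and contact midpoints. It maps a uniform translation $w$ to $2iw\sin(k\cdot r_c/2)$. Divide these three columns by $|k|$, which leaves the range unchanged. As $k\to0$ with $k/|k|\to q$, the matrix tends to $(U,w)\mapsto\G U+i(q\cdot r_c)w$, with $U$ orthogonal to translations. This limit is injective by (H1): the skew part of $w\otimes q$ is absorbed in a uniform rotation, and the symmetric part vanishes only if $w=0$. Hence $\G(k)$ is injective for small $k\ne0$. Moreover, the orthogonal projector $\Pi(k)$ onto $\ker\G(k)^\dagger$ tends to the projector onto the complex loads $t$ with $\Sigma(t)q=0$.

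\emph{Lemma 1. Under (H1) and (H2), the period lattice $\Lambda$ has sublattices of prime index $p\to\infty$ whose cells also satisfy (H1) and (H2). They have bases $L_p$ such that $p^{-1/3}L_p$ tends to an invertible matrix $L$.}

\emph{Proof.} There are $p^2+p+1$ sublattices of index $p$, and a vector outside $p\Lambda$ lies in $p+1$ of them. For a small constant $c$, fewer than $p$ nonzero vectors are shorter than $cp^{1/3}$, so some sublattice contains none of them. Mahler's compactness theorem gives $L$ along a subsequence.

As in~\cite{CSS,MT14}, decompose supercell fields according to the characters $e^{ik\cdot l}$ of $\Lambda$ that are trivial on the sublattice. The trivial character carries the strain and is covered by the hypotheses. For the others we need $\G(k)$ to be injective and the normal matrix of (H2) to be onto. Each matrix has a maximal minor that does not vanish identically. Up to a phase, the product of these minors is a finite sum $\sum_lQ_le^{ik\cdot l}$.

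The coefficients $Q_l$ generate a field whose algebraic elements form a number field. For $p$ unramified there, $1+X+\dots+X^{p-1}$ is irreducible over the whole field. A nontrivial character has the form $l\mapsto\xi^{m(l)}$, with $\xi$ a primitive $p$th root of unity and $0\le m(l)<p$. Since the sublattice has no short vector, the exponents in the sum are distinct for large $p$. Thus $\sum_lQ_lX^{m(l)}$ is nonzero, has degree below $p$, and has fewer than $p$ terms. It is not a multiple of $1+\dots+X^{p-1}$, so it does not vanish at $\xi$.

The second part of (H2) is inherited because the one-cell normal matrix is onto for almost every $k$. $\square$

Map each supercell onto the torus $\T=\mathbb R^3/L\Z^3$ by $y=LL_p^{-1}x$, and write $\av{\cdot}$ for averages on $\T$. A \emph{modulated load} is a smooth family $f(y)$ of one-cell loads with $\operatorname{div}\Sigma(f)=0$. If it is strictly admissible everywhere, the continuum with local moduli $C(y)=C[f(y)]$ has an effective tensor $\bar C$, given by
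\begin{align}
\eps:\bar C:\eps&=\min_\phi\av{e:C(y):e}\nonumber\\
&=\max_\tau\av{2\tau:\eps-\tau:C(y)^{-1}:\tau}.\label{hom}
\end{align}
Here $e=\eps+\operatorname{sym}\nabla\phi$ with $\phi$ periodic, and $\tau$ is symmetric and divergence-free.

\emph{Lemma 2. For such an $f$ and large $p$, there are strictly admissible supercell loads $f^p$ of stress $\av{\Sigma(f)}$, with $\max_c|f^p_c-f_c(y_c)|\to0$ and $C[f^p]\to\bar C$. They depend continuously on $f$, and convergence is uniform on families compact in $C^\infty$.}

\emph{Proof.} The Fourier coefficients of $f$ satisfy $\Sigma(\hat f_q)q=0$. Keep those with $|q|\le p^{1/6}$. For $q\neq0$, replace $\hat f_q$ by $\Pi(k)\hat f_q$, where $k=(LL_p^{-1})^Tq$. The real part of the resulting sum is an exact load, and only $q=0$ contributes to its stress. The limit of $\Pi(k)$ and dominated convergence give the uniform approximation, and hence strict admissibility.

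The minimizer $\phi$ in (\ref{hom}) is smooth. In (\ref{primal}), use the displacement $p^{1/3}\phi$ and the rotation $\frac12\operatorname{curl}\phi$, plus the one-cell minimizer for strain $e(y)$ and load $f(y)$. The $d_c$ differ from their one-cell optimal values by $o(1)$, which gives the upper bound. The corresponding one-cell force increments form a modulated load $t(y)$, with stress $C(y):e$. Approximating $t$ as above and inserting it in (\ref{dual}) gives the lower bound. All errors are uniform on compact families. $\square$

We shall use twice a cutoff familiar from convex integration~\cite{MS03}. A periodic, symmetric, divergence-free field $\tau$ of zero mean can be written $\operatorname{inc}\Psi\equiv\operatorname{curl}(\operatorname{curl}\Psi)^T$, with $|\hat\Psi_q|=|\hat\tau_q|/|q|^2$, as one checks mode by mode. For a smooth function $\chi$,
\begin{equation}\label{cut}
\operatorname{inc}\big[\ell^2\chi\,\Psi(y/\ell)\big]=\chi\,\tau(y/\ell)+O(\ell)
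\end{equation}
in $L^2$, and uniformly if $\tau$ is smooth. The left side is symmetric and divergence-free, with zero mean. The error vanishes wherever $\chi$ is locally constant.

\emph{Lemma 3. Let $0\le\chi\le1$ be smooth and vanish near the faces of a cell of $\T$, and let $\eta>0$. There is a strictly admissible modulated load $f$ of mean stress $\sigma$, equal to $f^0$ outside the support of $\chi$, such that for every region $O$}
\begin{align}
\av{1_O|f|^{1/3}}&\le c\av{1_O(1-\chi)^{1/3}}+\eta,\label{soft}\\
\av{|f-f^0|}&\le c\av{\chi}+\eta .\label{near}
\end{align}
\emph{The constant $c$ depends only on $f^0$ and the $\psi_m$.}

\emph{Proof.} Take unit vectors $q_m$ with $\Sigma(\psi_m)q_m=0$, a small $\beta>0$, and a smooth periodic function $\varrho\ge0$ of mean $1$. Choose $\varrho$ so peaked that the mean of $\varrho^{1/3}$ is small. Put
\[
f'=[1-(1-\beta)\chi]f^0+(1-\beta)\chi\sum_m\varrho\Big(\frac{q_m\cdot y}\ell\Big)\psi_m .
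\]
Its stress is $\sigma+(1-\beta)\chi\sum_m(\varrho-1)\Sigma(\psi_m)$, and each plane wave in this sum is divergence-free. By (\ref{cut}), a uniformly $O(\ell)$ correction, supported where $\chi$ is, makes the stress divergence-free with mean $\sigma$.

By (H1) every symmetric tensor is the stress of a load. We apply a fixed right inverse of $\Sigma$ to the correction and add the result to $f'$. Since $f'$ is $\beta f^0$ plus an admissible load, the sum is strictly admissible for small $\ell$. Subadditivity of the cube root gives (\ref{soft}), and the mean of $\varrho$ gives (\ref{near}) as $\ell\to0$. $\square$

The shape of the void is a problem of continuum elasticity, for which we claim no new idea. Superposed diamond trusses come from Milton and Cherkaev~\cite{MC95}, and thin structured walls and bundles of fibers from Milton, Briane and Harutyunyan~\cite{MBH}. Bogdan~\cite{B26} used blocks that nearly fill the cell to reach all isotropic moduli below those of an isotropic solid. We need an anisotropic version with continuous dependence on the target, so we give a proof. Write $C^0=C[f^0]$ and $S^0=(C^0)^{-1}$.

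\emph{Lemma 4. There is a closed ball $\mathcal B$ centered at $C^*$ with the following property. For $\eta>0$ and $C\in\mathcal B$, there is a closed set $\Omega\subset\T$ of volume fraction above $1-\eta$. For each unit strain $\eps$, there are a Lipschitz $\phi$ and a divergence-free $\tau$, vanishing outside $\Omega$, with}
\begin{align}
\av{1_\Omega\,e:C^0:e}&\le\eps:C:\eps+\eta,\label{up}\\
\av{2\tau:\eps-\tau:S^0:\tau}&\ge\eps:C:\eps-\eta .\label{low}
\end{align}
\emph{For fixed $\eta$ the Lipschitz constants are bounded, and $\Omega$ depends on $C$ only through finitely many tube radii, which vary continuously.}

\emph{Proof.} Let $1,a_1,a_2,a_3$ be positive and rationally independent. Let $g_0=0$, and let $g_1,g_2,g_3$ be the coordinate vectors. Join each point of $\Z^3$ to four points of $\Z^3+a$ by bars $v_k=a-g_k$.

These bars meet only at their ends. Suppose that $l+sv_j=l'+s'v_k$ with $l,l'\in\Z^3$. If $j=k$, then $l=l'$. Otherwise $\det(v_j,g_j-g_k,l'-l)=0$. Rational independence makes $l'-l$ an integer multiple of $g_j-g_k$, and then $s=s'\in\Z$.

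Put $a_0=1-a_1-a_2-a_3$. Up to scale, the only equilibrium tensions with the period of the truss are $a_k|v_k|$. Their stress is $\operatorname{diag}(a)-a\otimes a$, of determinant $a_0a_1a_2a_3$. Its signature is $(3,0)$ or $(2,1)$ according to the sign of $a_0$. Mapping the truss by $A=LQ^{-1}$, with $Q$ a nonsingular integer matrix, gives a truss on $\T$ and transforms the stress by congruence. By Sylvester's law, the invertible stresses $s$ so obtained are dense among symmetric matrices, up to a scalar factor.

Give each bar a cross section $\mathcal A$ and the Young modulus of $C^0$ in its direction. Since there is a single set of tensions, the pin-jointed truss has elastic tensor $\gamma\mathcal A\,s\otimes s$, with $\gamma>0$.

Define $D>0$ by $C^{-1}=S^0+D^{-1}$. Positive tensors are sums of squares, so for $C$ in a small ball $\mathcal B$ we can write
\[
D=\sum_mw_m\,s_m\otimes s_m ,
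\]
with finitely many fixed trusses and weights $w_m>0$ continuous in $C$. To do so, subtract small multiples of 21 squares that form a basis, approximate the remainder by truss squares, and absorb the error in the first 21 weights. Translate the trusses so that they are disjoint.

The set $\Omega$ involves a small $h$, then a large square integer $J$, then a small $\ell$ with $1/\ell$ an integer, chosen in that order. Take $J$ translates of truss $m$. The translation vectors form a square grid of spacing $c_1\sqrt{h/J}$ in a plane parallel to no bar. Thicken the bars to fibers of radius $\rho_m$, with $\gamma_mJ\pi\rho_m^2=hw_m$, and add a ball of radius $R=c_2\sqrt h$ at each original node. For suitable constants $c_1,c_2$ and small $h$, fibers are disjoint outside the balls, and different trusses remain disjoint. Shrink this structure by the factor $\ell$ and repeat it periodically. Let $\Omega$ be its union with a \emph{block}, a concentric copy of the cell of $\T$ with volume fraction $1-h$. The complement of the block is a connected \emph{layer}.

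Put $\bar\tau=C:\eps$ and $\eps'=D^{-1}:\bar\tau$, so that
\begin{equation}\label{split}
\eps:C:\eps=\bar\tau:S^0:\bar\tau+\eps':D:\eps' .
\end{equation}

For (\ref{low}), load truss $m$, before shrinking, to the mean stress $w_m(s_m:\eps')s_m$. Share this equally among its translates. Convolve with the probability density proportional to $(\rho_m^2-|y|^2)^{-1/2}$ on $|y|<\rho_m$, whose integral along every chord is the same. The result is divergence-free. It is uniform and uniaxial in each fiber outside the balls, and of the same order of magnitude inside them. The sum $\tau'$ over $m$ has mean $\bar\tau$, and
\[
\av{\tau':S^0:\tau'}\le[1+O(R)]\,\eps':D:\eps'/h .
\]
Apply (\ref{cut}) to $\tau'-\bar\tau$, with a cutoff equal to $1$ near the closed layer and of mean square at most $h(1+h)$, and add $\bar\tau$. The field obtained has mean $\bar\tau$ and vanishes outside $\Omega$. As $\ell\to0$ the cross term in its energy tends to zero, so that energy is at most (\ref{split}) plus $O(\sqrt h)$. This proves (\ref{low}).

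For (\ref{up}), take a smooth $g$ of compact support in the layer, with $\av g=1$ and $\av{g^2}\le(1+h)/h$. Take also a smooth $W$, constant near each image of the block, with $W-\eps'y$ periodic. On a connected open set, a smooth function of compact support and zero integral is the divergence of a smooth field of compact support~\cite{Bo79}. Since $s_m$ is invertible, we can therefore modify $W$ inside the layer into a field $W_m$ with $s_m:\nabla W_m=g\,s_m:\eps'$.

Move the nodes of the shrunken truss $m$ by $W_m$, plus the optimal relative displacement of its two sublattices for the local strain. Give the translation of a node to its ball, and to the fibers up to an axial distance $2R\ell$ from it. In the rest of each fiber, use the affine field that interpolates the two translations along the axis and has a uniaxial stress; its rotation can be chosen to allow this. Match it to the end pieces over one fiber radius.

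The matching zones have strains bounded independently of $J$ and $\ell$, and their volume vanishes as $J\to\infty$. For large $J$ and small $\ell$, the energy of truss $m$ is therefore at most $[1+O(R)]hw_m\av{g^2}(s_m:\eps')^2+o(1)$. The sum over $m$ is at most $\eps':D:\eps'+O(\sqrt h)$. All these displacements equal the same constant near the block, so they define a Lipschitz field on $\Omega$, which extends to $\T$.

Finally, add the uniform strain $S^0:\bar\tau=\eps-\eps'$. It contributes at most the first term of (\ref{split}). The cross term comes from the layer only and is $O(\sqrt h)$ by the Cauchy--Schwarz inequality. This proves (\ref{up}). All choices can be made uniformly on $\mathcal B$. $\square$

\emph{Proof of Theorem 1.} Take $\eta$ small compared with $\delta$ and the radius of $\mathcal B$. For $C\in\mathcal B$, consider the points farther than $2\eta'$ from $\Omega$ and from the cell faces. Let $\chi$ be their indicator, mollified at radius $\eta'$. It depends continuously on $C$. The integral of $(1-\chi)^{1/3}$ outside $\Omega$ tends to zero with $\eta'$, uniformly on $\mathcal B$.

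Lemma 3, with a sufficiently small error and the same $\beta,\varrho,\ell$ for all $C$, gives a modulated load equal to $f^0$ on $\Omega$. Taking $U=0$ in (\ref{primal}) shows that $|C[f]|\le c|f|^{1/3}$. By (\ref{soft}), the energy of the Lipschitz trial field outside $\Omega$ can be made smaller than $\eta$. Equations (\ref{hom}), (\ref{up}) and (\ref{low}) then give $|\bar C-C|\le2\eta$ in operator norm. By Lemma 2 we can fix $p$ so that $|C[f^p]-C|\le3\eta$ throughout $\mathcal B$.

These forces must now be made compatible with the deflections. Let $X$ denote the centers and the cell, near their skeleton values $X_0$. By (H1) in the supercell, the linear equations for equilibrium and stress $\sigma$ at $X$ are solvable and have constant rank. The orthogonal projection $f(X)$ of $f^p$ onto their solutions is thus smooth in $X$ and strictly admissible. With $\lambda=(3P/\tilde E)^{2/3}$, we require
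\[
1-|r_c(X)|=\lambda\,[f_c(X)\cdot n_c(X)]^{2/3}
\]
at contacts, and $1-|r_c(X)|=-\lambda$ at the other touching pairs. For $\lambda=0$ these equations hold at $X_0$, where their derivative is onto by (H2). The implicit function theorem, applied on a complement of its kernel, solves them for small $P$, continuously in $C$. All other pairs stay apart, and rigidity persists.

We obtain stable states whose tensor $\hat C(C)$ is continuous and within $4\eta$ of $C$. The map $C\mapsto C^*+C-\hat C(C)$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\hat C=C^*$. The estimate on the forces follows from (\ref{near}), since $\av\chi<\eta$.

For the converse, average the forces over all copies of each one-cell contact. The trace of $\sigma$ and the Coulomb condition bound the mean of $|f_c|$. A subsequence of these averages therefore converges, and its limit is an admissible one-cell load $f$ of stress $\sigma$. Insert a one-cell field $U$ in (\ref{primal}). The mean of $f_N^{1/3}$ is at most the cube root of the mean of $f_N$. Passing to the limit and minimizing over $U$ gives $C\le C[f]$. $\square$

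\emph{Proof of Theorem 2.} Start with one sphere per cell and three contacts, so that $d_k=\eps e_k-\omega\times e_k$. These vanish only if $\eps=0$ and $\omega=0$. The numbers $e_k\cdot\eps e_k$ are independent. So are the Bloch amplitudes $2i\sin(k\cdot e_j/2)\,e_j\cdot u$, for generic $k$. Hence (H1) and (H2) hold, also in the large cells of Lemma 1. We shall open rows of contacts in such a cell. This does not affect (H2), which concerns all touching pairs.

Consider a sheet of sites $ie_1+je_2$. Let $\Delta_k$ and $M_k$ be the centered difference and average over one step in direction $k$. Any finitely supported function $\Psi(i,j)$ defines forces
\begin{equation}\label{airy}
\begin{aligned}
t_1&=(M_1\Delta_2^2\Psi)\,e_1-(M_2\Delta_1\Delta_2\Psi)\,e_2,\\
t_2&=(M_2\Delta_1^2\Psi)\,e_2-(M_1\Delta_1\Delta_2\Psi)\,e_1
\end{aligned}
\end{equation}
on the contacts along $e_1$ and $e_2$. They satisfy $\Delta_1t_1+\Delta_2t_2=0$ and $e_1\times M_1t_1+e_2\times M_2t_2=0$, which are the balances of forces and moments. Thus $\Psi$ is a discrete Airy function, in the spirit of~\cite{BB02}. Having finite support, this load has zero stress.

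Fill almost all of the cell with large disjoint boxes. In the core of each box, leaving a margin of $2\ell_0$ sites, open rows according to one of the following patterns, or open none:

(a) rows along a single $e_k$ whose two transverse indices have an even sum;

(b) rows along all three directions whose transverse indices, in cyclic order, are (odd, even).

In both cases, the open rows within any sheet of a box are parallel and never adjacent. For large boxes the opened fractions $(1-\theta_k)$ approach $(\frac12,0,0)$, its permutations, $(\frac14,\frac14,\frac14)$, or zero. These are the vertices of the polytope in the theorem, so mixing boxes approximates every allowed $\theta$.

To check (H3), put unit normal forces on all contacts along $e_1$ and $e_2$. Suppose a sheet of a box has open rows along $e_1$, at $j\in\mathcal J$. Add (\ref{airy}) with $\Psi=\frac12g(i)1_{\mathcal J}(j)$, where $g=1$ on the open segment and falls linearly to zero over $\ell_0$ sites. On the rows of $\mathcal J$ the force becomes $(1-M_1g)e_1$. It vanishes on the open segment and is normal and positive elsewhere. Every other force is a normal force of at least $1$, plus $O(1/\ell_0)$. It lies strictly inside the Coulomb cone once $\ell_0$ is large, depending only on $\mu$ and the basis.

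Treat open rows along $e_2$ likewise. We obtain an admissible load $\psi_{12}$ whose stress is proportional to the singular tensor $e_1\otimes e_1+e_2\otimes e_2$. Define $\psi_{23}$ and $\psi_{31}$ in the same way. Their sum is strictly admissible and has stress proportional to $\sigma$, which proves (H3).

To check (H1), let $d$ vanish on the remaining contacts. In the sheet just considered, put $b_1=e_1\cdot d$ and $b_2=e_2\cdot d$ on all touching pairs along $e_1$. The loads (\ref{airy}) do no work on $d$, so
\[
M_1\Delta_2^2b_1=M_2\Delta_1\Delta_2b_2
\]
at every site in or next to the core. On a row of $\mathcal J$ both neighboring rows are intact, and this reduces to $M_1b_1=0$. Since $b_1$ vanishes beyond the open segment, it vanishes along it. The identity now says that $b_2(j+1)-b_2(j-1)$ is constant along $e_1$, and hence zero. Starting from the margin gives $b_2=0$. The other sheet through each open row gives $e_3\cdot d=0$. Thus $d$ vanishes on all touching pairs, and (H1) for the complete lattice finishes the proof. $\square$

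The stress in Theorem 2 is isotropic only for cubic bases. Denser packings also satisfy the hypotheses under isotropic pressure, if the friction coefficient is large enough. For a complete rhombohedral lattice, put forces $(1+\kappa)e_j-2\kappa e_k$ on the contacts along $e_j$, and symmetrically along $e_k$. The three planar loads so defined add up to an isotropic stress. They meet the strict Coulomb condition in their sheets when
\[
\mu>\frac{2\kappa\sqrt{1-\kappa^2}}{(1-\kappa)(1+2\kappa)} .
\]
At the random close packing density, $\kappa\simeq0.38$ and $\mu=0.65$ suffices.

Theorem 1 does not require an ordered cell. Suppose that $\sigma$ is positive definite and that some purely tangential load $t$ has nonzero stress. That stress is traceless, so $\Sigma(f^0+st)$ is singular for some $s>0$ and some $s<0$. Then (H3) holds for large $\mu$. With $N$ spheres and $z=6$, there are $6N$ tangential unknowns and at most $6N-3$ independent equations, so nonzero tangential loads exist. We have not, however, verified the hypotheses on simulated random packings.

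Condition (H3) is a real restriction on our method. Serre~\cite{S18} proved that a periodic, divergence-free, positive semidefinite stress field obeys $\av{\sqrt{\det\tau}}\le\sqrt{\det\av\tau}$. This forbids the concentration used in Lemma 3 if a network only supports stresses with bounded principal stress ratios. We do not know the attainable moduli in that case. Nor do we claim that a common assembling procedure produces the states constructed here.

In summary, solid fraction, coordination number and fabric are independent for identical frictional spheres, for every positive friction coefficient. For networks satisfying (H1)--(H3), the elastic tensor is a further independent variable, whose exact range in the rigid limit is (\ref{set}). The whole range is explored with an arbitrarily small mean change in the contact forces. The correlations reported in~\cite{R04,AR07,MLJWM08} therefore depend on how the assembling procedures distribute forces, and any general method for reading $z$ or $F$ from sound speeds needs an assumption on that distribution.

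\end{document}
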